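\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Breaking of axial symmetry for the nonlocal isoperimetric problem on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sharp interface Ohta--Kawasaki energy on the unit sphere, for two phases of equal area. We answer in the negative the question whether its global minimizers are always axisymmetric.

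Let $\gamma$ be the strength of the nonlocal term. We prove that there is a threshold $1<\gamma_c<1.381$ such that hemispheres are the only minimizers for $\gamma<\gamma_c$, while for $\gamma_c<\gamma\le1.42$ every minimizer has a finite symmetry group. Thus the first pattern to replace the hemisphere is not made of parallel bands. Symmetry breaking persists for thin diffuse interfaces and for phases of slightly different areas.

The proof combines slicing along great circles, an exact solution of the axisymmetric problem in the relevant range of $\gamma$, and a competitor shaped like one panel of a tennis ball.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Sph\subset\R^3$ be the unit sphere. For $\gamma\ge0$ and for a set of finite perimeter $E\subset\Sph$, define
\begin{equation}\label{eq:F}
\F_\gamma(E)=\Per(E)+\gamma\int_{\Sph}|\nabla v_E|^2,\qquad -\Delta v_E=u_E-m,
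\end{equation}
where $u_E=2\chi_E-1$, the number $m$ is the average of $u_E$, and $\Delta$ is the Laplace--Beltrami operator. The nonlocal isoperimetric problem consists in minimizing $\F_\gamma$ at fixed $m$. Unless otherwise stated we take $m=0$, that is $|E|=2\pi$, and by a minimizer we mean a global minimizer under this constraint.

The energy \eqref{eq:F} is the sharp interface limit of the Ohta--Kawasaki model for diblock copolymers \cite{OK}, and it describes a thin film coating a spherical substrate. The perimeter penalizes interfaces and the Coulomb term penalizes large regions occupied by one phase. When the phases are present in equal amounts, one expects the compromise to be a pattern of stripes.

On flat domains there is much rigorous support for this expectation. In one dimension minimizers are periodic \cite{Muller,RW}. On two dimensional tori lamellae are optimal when $\gamma$ is small \cite{ST} (see also \cite{AFM}), and the same is true on thin rectangles \cite{MS}. Uniform distribution of the energy in large domains was established in \cite{ACO}. For isotropic interactions with fast power law decay, Daneri and Runa \cite{DR} proved that minimizers are periodic stripes near the critical regime. For the Coulomb and Yukawa interactions, Reggiani \cite{Reg} recently obtained a sharp comparison inequality and the global minimality of lamellae in dimension at most seven.

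On the sphere the counterpart of a one dimensional pattern is an \emph{axisymmetric} set, namely a set which is invariant, up to null sets, under all rotations about some axis. The simplest ones are the hemisphere (or single cap) and the double cap,
\[
H=\{z>0\},\qquad D=\{|z|>1/2\}.
\]
Topaloglu \cite{Top} proved regularity of minimizers, studied the stability of single and double caps, and showed that the single cap is the minimizer when $\gamma$ is small enough. Choksi, Topaloglu and Tsogtgerel \cite{CTT} constructed, for large $\gamma$, axisymmetric critical points with any number of interfaces, which are local minimizers in the axisymmetric class. These two papers are the closest to the present one. They do not decide whether the global minimizers with $m=0$ are axisymmetric for every $\gamma$, and to our knowledge this question has remained open.

Other stripe patterns are familiar in the physical literature. Simulations of the self-consistent field model on a sphere produce spirals and baseball-like states besides parallel bands, and compare their free energies numerically \cite{Chan}. The geometry of these states is described in \cite{BK,Xing}. We are not aware of a proof that any of them has lower energy than all axisymmetric configurations.

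We show that axial symmetry is lost as soon as the hemisphere ceases to be optimal.

\begin{theorem}\label{thm:main}
There exists $\gamma_c$, with $1<\gamma_c<1.381$, such that:
\begin{itemize}
\item[(i)] for $0\le\gamma<\gamma_c$ the minimizers of $\F_\gamma$ are exactly the hemispheres;
\item[(ii)] for $\gamma_c<\gamma\le1.42$ no minimizer of $\F_\gamma$ is axisymmetric. Every minimizer is then preserved by only finitely many isometries of $\Sph$.
\end{itemize}
\end{theorem}

For instance, no minimizer is axisymmetric when $\gamma=7/5$. The explicit lower bound on $\gamma_c$ comes from an inequality which holds for all admissible sets.

\begin{theorem}\label{thm:hemi}
Let $\kappa=4\log2-\frac{16}{9}=0.9948\ldots$. For every $\gamma\ge0$ and every set of finite perimeter $E\subset\Sph$ with $|E|=2\pi$,
\begin{equation}\label{eq:hemi}
\F_\gamma(E)-\F_\gamma(H)\ge(1-\kappa\gamma)\bigl(\Per(E)-2\pi\bigr).
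\end{equation}
\end{theorem}

The loss of symmetry does not depend on the interface being sharp, nor on the areas being exactly equal. For $\varepsilon>0$ and $u\in H^1(\Sph)$ with average $m$, the diffuse Ohta--Kawasaki energy is
\[
\F_{\gamma,\varepsilon}(u)=\frac38\int_{\Sph}\Bigl(\varepsilon|\nabla u|^2+\frac{(1-u^2)^2}{\varepsilon}\Bigr)+\gamma\int_{\Sph}|\nabla v|^2,\qquad-\Delta v=u-m .
\]
For $\varepsilon=0$ we let $\F_{\gamma,0}(u_E)=\F_\gamma(E)$, defined on sets of finite perimeter.

\begin{corollary}\label{cor:diffuse}
There exists $\varepsilon_0>0$ such that, if $1.39\le\gamma\le1.42$, $0\le\varepsilon<\varepsilon_0$ and $|m|<\varepsilon_0$, then no minimizer of $\F_{\gamma,\varepsilon}$ with average $m$ is axisymmetric.
\end{corollary}

The mechanism behind Theorem \ref{thm:main} is a lack of commensurability. Among axisymmetric sets, the optimum jumps at $\gamma=1.3990\ldots$ from $H$, of perimeter $2\pi$, to $D$, of perimeter $2\sqrt3\,\pi$. Near this value an intermediate amount of interface is preferable, and it is provided by a closed curve of length $2\sqrt2\,\pi$ made of four semicircles. The gain that we establish is less than one percent of the energy. For this reason we solve the axisymmetric problem exactly (Theorem \ref{thm:axi}), and we compute the spherical harmonic expansion of the competitor in closed form up to degree six. All the decimal numbers in the paper are roundings of explicit elementary expressions.

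We do not determine the exact value of $\gamma_c$ or the shape of the minimizers in (ii), and we do not claim that our competitor is optimal. The symmetry of minimizers for large $\gamma$ remains open.

\subsection{Plan of the paper}
Section \ref{sec:prel} fixes the notation. In Section \ref{sec:int} the energy is written as an average over great circles. Section \ref{sec:1D} bounds the contribution of a single circle and proves Theorem \ref{thm:hemi}. The axisymmetric problem is solved in Section \ref{sec:axi}, and the competitor is studied in Section \ref{sec:seam}. Theorem \ref{thm:main} and Corollary \ref{cor:diffuse} are proved in Section \ref{sec:proof}. The Appendix contains the computation of the harmonic coefficients.

\section{Notation and preliminaries}\label{sec:prel}

We write $(x,y,z)$ for the coordinates of $\R^3$, $|E|$ for the area of $E\subset\Sph$, and $\av{f}=\frac1{4\pi}\int_{\Sph}f$. Sets which differ by a null set are identified, and $a_+=\max\{a,0\}$. It is convenient to put
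\begin{equation}\label{eq:LN}
L(E)=\frac{\Per(E)}{2\pi},\qquad N(E)=\frac1{2\pi}\int_{\Sph}|\nabla v_E|^2,\qquad\text{so that}\quad\F_\gamma=2\pi(L+\gamma N).
\end{equation}
Both $L$ and $N$ are unchanged by isometries and by passing to the complement. The term $N$ is continuous under $L^1$ convergence of sets, so minimizers exist by the direct method.

We use two standard facts about perimeter. First, if $|E|=2\pi$ then
\begin{equation}\label{eq:iso}
L(E)\ge1,\qquad\text{with equality only for hemispheres}
\end{equation}
(see e.g.\ \cite{BDF}). Second, every set of finite perimeter is the $L^1$ limit of sets with smooth boundary whose perimeters converge to its own. This follows from mollification and the coarea formula, as in \cite[Theorem 13.8]{Maggi}.

Let $P_\ell$ be the Legendre polynomial of degree $\ell$, and let $\Pi_\ell$ be the orthogonal projection of $L^2(\Sph)$ onto the spherical harmonics of degree $\ell$. On its range $-\Delta$ acts as multiplication by $\ell(\ell+1)$. Hence
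\begin{equation}\label{eq:spectral}
N(E)=\sum_{\ell\ge1}\frac{2\,w_\ell(E)}{\ell(\ell+1)},\qquad w_\ell(E)=\av{(\Pi_\ell u_E)^2}.
\end{equation}

After a rotation, an axisymmetric set has $u_E=u(z)$ for some $u:(-1,1)\to\{\pm1\}$. If $E$ has finite perimeter, the jump set $J$ of $u$ is locally finite in $(-1,1)$. Suppose that $|E|=2\pi$ and let
\[
\xi(z)=\int_{-1}^zu(s)\dd s .
\]
The area element for functions of $z$ is $2\pi\dd z$, so $\xi(\pm1)=0$ and $|\xi(z)|\le1-|z|$. The equation for $v_E$ integrates to $(1-z^2)v_E'=-\xi$, and $|\nabla v_E|^2=(1-z^2)(v_E')^2$. Therefore
\begin{equation}\label{eq:axi}
L(E)=\sum_{z\in J}\sqrt{1-z^2},\qquad N(E)=\int_{-1}^1\frac{\xi(z)^2}{1-z^2}\dd z .
\end{equation}
For $H$ one has $|\xi|=1-|z|$, and for $D$ one has $|\xi|=\min\{|z|,1-|z|\}$. This gives
\begin{equation}\label{eq:HD}
\begin{aligned}
L(H)&=1,& N(H)&=4\log2-2=0.772588\ldots,\\
L(D)&=\sqrt3,\qquad& N(D)&=8\log2-3\log3-2=0.249340\ldots.
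\end{aligned}
\end{equation}

\section{An integral geometric formula on great circles}\label{sec:int}

In this section both terms of the energy are expressed through the restrictions of $u_E$ to great circles. This is a spherical version of the decomposition along lines used by Daneri and Runa in \cite[Proposition 3.1]{DR}.

For $R\in SO(3)$ let $\omega_R(t)=R(\cos t,\sin t,0)$, and let $\mathrm dR$ be the Haar probability measure. Define
\begin{equation}\label{eq:k}
k(\phi)=-2\sin\phi\,\log\sin\frac\phi2\ge0,\qquad0<\phi\le\pi .
\end{equation}
The substitution $s=\cos\phi$ gives $\int_0^\pi k=2$. If $f:\R\to\{\pm1\}$ is $2\pi$-periodic with finitely many jumps per period, we denote the number of these jumps by $2n(f)$ and we set
\[
c_f(\phi)=\frac1{2\pi}\int_0^{2\pi}f(t)f(t+\phi)\dd t,\qquad\K(f)=\int_0^\pi k(\phi)\,c_f(\phi)\dd\phi .
\]

\begin{proposition}\label{prop:int}
Let $E\subset\Sph$ have smooth boundary, let $m=\av{u_E}$ and let $f_R=u_E\circ\omega_R$. Then
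\begin{equation}\label{eq:int}
L(E)=\int_{SO(3)}n(f_R)\dd R,\qquad N(E)+2m^2=\int_{SO(3)}\K(f_R)\dd R .
\end{equation}
\end{proposition}

\begin{proof}
Almost every great circle meets $\partial E$ transversally. By the spherical Crofton formula \cite[Chapter 18]{San}, the average number of intersections is $\Per(E)/\pi$. This is the first identity.

For two points $p,q$ at geodesic distance $\phi$, let $G(p,q)=-\frac1{2\pi}\log\sin\frac\phi2$. This kernel satisfies $-\Delta_pG=\delta_q-\frac1{4\pi}$ and $\int_{\Sph}G(p,q)\dd q=\frac12\int_0^\pi k=1$. Writing $u_E=(u_E-m)+m$, we find
\[
\iint G(p,q)\,u_E(p)u_E(q)\dd p\dd q=2\pi N(E)+4\pi m^2 .
\]
The distance between two independent uniform points of $\Sph$ has density $\frac12\sin\phi$. Given that this distance is $\phi$, the pair has the same law as $(\omega_R(t),\omega_R(t+\phi))$, for any fixed $t$. Averaging in $t$, we see that the double integral also equals
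\[
16\pi^2\int_0^\pi\Bigl(-\frac1{2\pi}\log\sin\frac\phi2\Bigr)\frac{\sin\phi}2\int_{SO(3)}c_{f_R}(\phi)\dd R\dd\phi=2\pi\int_{SO(3)}\K(f_R)\dd R .\qedhere
\]
\end{proof}

Almost every slice of $H$ is a half circle, for which $c_f(\phi)=1-2\phi/\pi$. In particular
\begin{equation}\label{eq:NH}
\int_0^\pi k(\phi)\Bigl(1-\frac{2\phi}\pi\Bigr)\dd\phi=N(H).
\end{equation}

\section{One dimensional estimates}\label{sec:1D}

We now bound $\K(f)$ from below by an affine function of the number of jumps, with equality for half circles. We first need the cosine coefficients of the kernel.

\begin{lemma}\label{lem:coeff}
The numbers $k_j=\int_0^\pi k(\phi)\cos(j\phi)\dd\phi$ satisfy
\[
k_0=2,\qquad k_1=1,\qquad k_2=-\tfrac29,\qquad k_3=-\tfrac13,\qquad k_j\ge-\tfrac29\quad\text{for all }j\ge4 .
\]
\end{lemma}

\begin{proof}
Let $S_j=-2\int_0^\pi\sin(j\phi)\log\sin\frac\phi2\dd\phi$. Then $S_0=0$, $k_0=S_1$, and $k_j=\frac12(S_{j+1}-S_{j-1})$ for $j\ge1$. An integration by parts gives, for $j\geq1$,
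\[
S_j=\frac{C_j}j,\qquad\text{where}\quad C_j=\int_0^\pi(1-\cos j\phi)\cot\frac\phi2\dd\phi .
\]
Moreover $C_0=0$ and
\[
C_{j+1}-C_j=\int_0^\pi\bigl(\sin j\phi+\sin(j+1)\phi\bigr)\dd\phi .
\]
These increments form the positive nonincreasing sequence $2,2,\frac23,\frac23,\frac25,\frac25,\dots$. Hence $C_j$ is increasing, $S_j$ is nonincreasing for $j\ge1$, and
\[
S_1=S_2=2,\qquad S_3=\tfrac{14}9,\qquad S_4=\tfrac43,\qquad S_5=\tfrac{86}{75}.
\]
This gives the values of $k_0,\dots,k_3$, and $k_4=-\frac{46}{225}>-\frac29$. For $j\ge5$,
\[
k_j\ge\frac{C_{j-1}}2\Bigl(\frac1{j+1}-\frac1{j-1}\Bigr)=-\frac{S_{j-1}}{j+1}\ge-\frac{S_4}6=-\frac29 .\qedhere
\]
\end{proof}

Only the third coefficient lies below $-\frac29$. The next lemma will show that a function with four jumps cannot carry the third mode without carrying the first one as well.

\begin{lemma}\label{lem:newton}
Let $\zeta_1,\dots,\zeta_4$ be complex numbers of modulus one, and let $p_j=\sum_r\zeta_r^j$. Then $|p_3|\le\frac{19}2|p_1|$.
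\end{lemma}

\begin{proof}
Since $|p_3|\le4$, we may assume $|p_1|\le1$. The third elementary symmetric function of the $\zeta_r$ is $e_3=\zeta_1\zeta_2\zeta_3\zeta_4\,\overline{p_1}$, so $|e_3|=|p_1|$. By Newton's identity,
\[
|p_3|=\bigl|3e_3+\tfrac32p_1p_2-\tfrac12p_1^3\bigr|\le\bigl(3+6+\tfrac12\bigr)|p_1| .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:1D}
Let $f:\R\to\{\pm1\}$ be $2\pi$-periodic, with finitely many jumps per period. Then
\begin{equation}\label{eq:1D}
\K(f)\ge N(H)-\kappa\,\bigl(n(f)-1\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Note that $\kappa=N(H)+\frac29$. Let $\hat f_j=\frac1{2\pi}\int_0^{2\pi}f(t)e^{-ijt}\dd t$, and put $a_0=|\hat f_0|^2$ and $a_j=2|\hat f_j|^2$ for $j\ge1$. Then $c_f(\phi)=\sum_{j\ge0}a_j\cos j\phi$, so that
\begin{equation}\label{eq:parseval}
\sum_{j\ge0}a_j=1,\qquad\K(f)=\sum_{j\ge0}k_ja_j .
\end{equation}
We distinguish four cases according to $n=n(f)$.

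\emph{Case $n=0$.} Here $\K(f)=2>N(H)+\kappa$.

\emph{Case $n=1$.} The values $f(t)$ and $f(t+\phi)$ can differ only if $[t,t+\phi]$ contains a jump. In one period this happens for a set of $t$ of measure at most $2\phi$. Thus $c_f(\phi)\ge1-2\phi/\pi$. Since $k\ge0$, identity \eqref{eq:NH} gives $\K(f)\ge N(H)$.

\emph{Case $n=2$.} We have to show that $\K(f)\ge-\frac29$. By \eqref{eq:parseval} and Lemma \ref{lem:coeff},
\[
\K(f)+\frac29=\sum_{j\ge0}\Bigl(k_j+\frac29\Bigr)a_j\ge\frac{11a_1-a_3}9 .
\]
Let $t_1<\dots<t_4$ be the jumps in one period, and let $\zeta_r=(-1)^re^{-it_r}$. On that period $f'=\pm2\sum_r(-1)^r\delta_{t_r}$. With the notation of Lemma \ref{lem:newton}, it follows that $|\hat f_j|=|p_j|/(\pi j)$ for odd $j$. That lemma then gives
\[
a_3\le\frac19\Bigl(\frac{19}2\Bigr)^2a_1=\frac{361}{36}\,a_1\le11a_1 .
\]

\emph{Case $n\ge3$.} By \eqref{eq:parseval} and Lemma \ref{lem:coeff} we have $\K(f)\ge-\frac13$. The right hand side of \eqref{eq:1D} is at most $N(H)-2\kappa<-1$.
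\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hemi}]
If $E$ has smooth boundary and arbitrary area, we average \eqref{eq:1D} over the slices $f_R$. By Proposition \ref{prop:int},
\[
N(E)+2\av{u_E}^2\ge N(H)-\kappa\bigl(L(E)-1\bigr).
\]
By approximation this holds for every set of finite perimeter. When $|E|=2\pi$ the average of $u_E$ vanishes. Multiplying by $\gamma$ and adding $L(E)-1$ to both sides, we obtain \eqref{eq:hemi}.
\end{proof}

\section{The axisymmetric problem}\label{sec:axi}

By \eqref{eq:HD}, the sets $H$ and $D$ have the same energy precisely at
\[
\gamma_0=\frac{\sqrt3-1}{\log(27/16)}=1.3990\ldots .
\]
The aim of this section is to show that, up to $\gamma=3/2$, no other axisymmetric set competes with them.

\begin{theorem}\label{thm:axi}
Let $0\le\gamma\le3/2$, and let $E$ be an axisymmetric set of finite perimeter with $|E|=2\pi$. Then
\begin{equation}\label{eq:axibound}
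\F_\gamma(E)\ge\min\{\F_\gamma(H),\F_\gamma(D)\}.
\end{equation}
\end{theorem}

The proof has two steps.
\begin{itemize}
\item[(i)] We rearrange the set near each pole, lowering the energy, until at most two interfaces are left.
\item[(ii)] We minimize over the resulting one parameter family of bands.
\end{itemize}

\subsection{(i) Reduction to two interfaces}

\begin{lemma}\label{lem:surgery}
Let $\gamma$ and $E$ be as in Theorem \ref{thm:axi}, with $u_E=u(z)$. Suppose that $u$ has at least two jumps in $[0,1)$. Then there is a set $\widetilde E$, symmetric about the same axis, such that $|\widetilde E|=2\pi$ and $\F_\gamma(\widetilde E)<\F_\gamma(E)$. It coincides with $E$ on $\{z<0\}$ and it has exactly one jump in $[0,1)$.
\end{lemma}

\begin{proof}
Let $z_1<z_2$ be the first two jumps in $[0,1)$. Passing to the complement if necessary, we assume that $u=-1$ on $(z_1,z_2)$, so that $u=1$ just to the left of $z_1$. Let $\delta$ be the length of $\{z\in(z_1,1):u(z)=1\}$. Then $0<\delta\le1-z_2$. Define $\widetilde E$ through
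\[
\tilde u=u\ \text{ on }(-1,z_1),\qquad\tilde u=1\ \text{ on }(z_1,z_1+\delta),\qquad\tilde u=-1\ \text{ on }(z_1+\delta,1).
\]
The area is preserved. The circle at height $z_1\ge0$ is replaced by the shorter one at height $z_1+\delta$, and all the later circles are removed. Since $0<z_2\le1-\delta$,
\begin{equation}\label{eq:gain}
L(E)-L(\widetilde E)\ge\sqrt{1-z_2^2}\ge\sqrt{\delta(2-\delta)} .
\end{equation}

Let $\xi$ and $\tilde\xi$ be the primitives of $u$ and $\tilde u$, as in \eqref{eq:axi}. They agree on $(-1,z_1)$. On $(z_1,1)$ we have
\[
0\le\tilde\xi-\xi\le2\delta,\qquad\tilde\xi\le1-z .
\]
Where $\tilde\xi\le0$ this implies $\xi^2\ge\tilde\xi^2$. Where $\tilde\xi>0$ it implies $\xi^2\ge(\tilde\xi-2\delta)_+^2$. The function $a\mapsto a^2-(a-2\delta)_+^2$ is nonnegative and increasing for $a\ge0$. Therefore
\begin{equation}\label{eq:loss}
N(\widetilde E)-N(E)\le\Phi(\delta):=\int_0^1\frac{(1-z)^2-(1-z-2\delta)_+^2}{1-z^2}\dd z .
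\end{equation}
By \eqref{eq:gain} and \eqref{eq:loss}, it is enough to check that
\begin{equation}\label{eq:Phi}
\tfrac32\,\Phi(\delta)<\sqrt{\delta(2-\delta)}\qquad\text{for }0<\delta\le1 .
\end{equation}

If $\delta\ge\frac15$, then $\Phi(\delta)\le\int_0^1\frac{1-z}{1+z}\dd z=2\log2-1<0.4$, while $\sqrt{\delta(2-\delta)}\ge0.6$.

If $\frac18\le\delta\le\frac15$, then
\[
\Phi(\delta)\le2\log2-1-\int_0^{3/5}\bigl(\tfrac35-z\bigr)^2\dd z=2\log2-1.072<0.32,
\]
while $\sqrt{\delta(2-\delta)}\ge\sqrt{15}/8>0.48$.

Finally let $\delta\le\frac18$. For $0\le a\le1$ one has $a^2-(a-2\delta)_+^2\le4\delta(1-\delta)a$, as is seen by treating $a\le2\delta$ and $a\ge2\delta$ separately. Hence $\Phi(\delta)\le4\delta(1-\delta)\log2$. Since $\sqrt\delta\,(1-\delta)$ is increasing on $[0,\frac18]$,
\[
\tfrac32\,\Phi(\delta)\le\frac{6\log2}{\sqrt8}\cdot\frac78\,\sqrt\delta<1.3\sqrt\delta<\sqrt{\tfrac{15}8\,\delta}\le\sqrt{\delta(2-\delta)} .
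\]
This proves \eqref{eq:Phi}.
\end{proof}

\subsection{(ii) Optimization among bands}

For $0\le t\le1$ let
\[
B_t=\Bigl\{\frac{t-1}2<z<\frac{t+1}2\Bigr\}.
\]
Each $B_t$ has area $2\pi$. The band $B_0$ is the complement of $D$, and $B_1=H$.

\begin{lemma}\label{lem:bands}
If $6/5\le\gamma\le3/2$, then $\F_\gamma(B_t)\ge\min\{\F_\gamma(B_0),\F_\gamma(B_1)\}$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Write $L(t)$ and $N(t)$ for $L(B_t)$ and $N(B_t)$. The function $\xi$ equals $-(1+z)$ below the band, $z-t$ on the band, and $1-z$ above it. It is continuous in $z$, so differentiating \eqref{eq:axi} in $t$ produces no boundary terms. For $0<t<1$ we obtain
\[
N'(t)=\int_{(t-1)/2}^{(t+1)/2}\Bigl(\frac{1+t}{1+z}-\frac{1-t}{1-z}\Bigr)\dd z=g(1+t)-g(1-t),\qquad g(s)=s\log\Bigl(1+\frac2s\Bigr).
\]
We have
\[
g'(s)=\log\Bigl(1+\frac2s\Bigr)-\frac2{s+2}>0,\qquad g''(s)=-\frac4{s(s+2)^2}.
\]
Thus $g$ is positive and increasing, and $g'$ is convex. It follows that $2g'(1)\,t\le N'(t)\le g(2)$. Since $g'(1)=\log3-\frac23>0.43$ and $g(2)=2\log2<1.39$,
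\begin{equation}\label{eq:Nt}
N(t)\ge N(0)+0.43\,t^2,\qquad N(t)\ge N(1)-1.39\,(1-t).
\end{equation}

For the perimeter we have
\[
L(t)=2-\tfrac12\bigl(h(1+t)+h(1-t)\bigr),\qquad h(s)=2-\sqrt{4-s^2}.
\]
The Taylor series of $h$ at $0$ has nonnegative coefficients and radius of convergence $2$. So its Taylor series at $1$ has nonnegative coefficients too, and for $0\le t<1$ the difference $L(0)-L(t)$ is a power series in $t^2$ with nonnegative coefficients. Consequently $L$ is concave and $(L(0)-L(t))/t^2$ is nondecreasing. Now
\[
L(0)=\sqrt3,\qquad L(\tfrac45)=\tfrac1{10}\bigl(\sqrt{19}+\sqrt{99}\bigr)>1.43,\qquad L(1)=1 .
\]
We deduce that
\begin{equation}\label{eq:Lt}
L(t)\ge L(0)-0.48\,t^2\ \text{ on }[0,\tfrac45],\qquad L(t)\ge L(1)+2.15\,(1-t)\ \text{ on }[\tfrac45,1].
\end{equation}
In the given range of $\gamma$ we have $0.43\gamma>0.48$ and $1.39\gamma<2.15$. By \eqref{eq:Nt} and \eqref{eq:Lt}, $\F_\gamma(B_t)\ge\F_\gamma(B_0)$ for $t\le\frac45$, and $\F_\gamma(B_t)\ge\F_\gamma(B_1)$ for $t\ge\frac45$.
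\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axi}]
Suppose first that $6/5\le\gamma\le3/2$. If there are two or more jumps in $[0,1)$, we apply Lemma \ref{lem:surgery}. If there are then two or more jumps in $(-1,0]$, we apply the lemma again after the reflection $z\mapsto-z$. The energy does not increase, and the resulting set has at most two jumps. Its area is $2\pi$, so up to reflection and complement it is one of the bands $B_t$. Lemma \ref{lem:bands} gives \eqref{eq:axibound}.

If $\gamma<6/5$, then $\F_\gamma$ is a convex combination of $\F_0$ and $\F_{6/5}$. The hemisphere minimizes $\F_0$ by \eqref{eq:iso}. It minimizes $\F_{6/5}$ among axisymmetric sets by the previous case, because $6/5<\gamma_0$. Hence $\F_\gamma(E)\ge\F_\gamma(H)$.
\end{proof}

\section{A competitor without axial symmetry}\label{sec:seam}

Let $\rho=1/\sqrt2$, and consider the two disjoint pairs of caps
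\[
A_x=\{|x|>\rho\},\qquad A_y=\{|y|>\rho\}.
\]
We remove from the upper hemisphere the upper halves of the first pair, and we attach the lower halves of the second:
\begin{equation}\label{eq:T}
T=\bigl(\{z>0\}\setminus A_x\bigr)\cup\bigl(\{z<0\}\cap A_y\bigr).
\end{equation}
Apart from four points, the equator is covered by $A_x\cup A_y$. Near a point of the equator in $A_x$ neither side belongs to $T$, and near a point in $A_y$ both sides do. So the equator does not contribute to the perimeter. The boundary of $T$ is a closed curve made of four semicircles of radius $\rho$, and
\begin{equation}\label{eq:LT}
L(T)=\sqrt2 .
\end{equation}
This curve is classical. It is obtained by cutting a pattern of parallel circles along a plane through its axis and rotating one half. The same construction appears in the theory of smectics \cite{BK,Xing} and of sphere-filling ropes \cite{GvdM}.

From \eqref{eq:T} one reads off the decomposition
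\begin{equation}\label{eq:evenodd}
u_T=u_e+u_o,\qquad u_e=\chi_{A_y}-\chi_{A_x},\qquad u_o=\operatorname{sgn}(z)\bigl(1-\chi_{A_x}-\chi_{A_y}\bigr).
\end{equation}
Both parts have zero average, so $|T|=2\pi$. Under the antipodal map $u_e$ is even and $u_o$ is odd. Hence they carry the harmonics of even and of odd degree respectively. Write $w_\ell=w_\ell(T)$. Since $\av{\chi_{A_x}}=\av{\chi_{A_y}}=1-\rho$, Parseval's identity gives
\begin{equation}\label{eq:masses}
\sum_{\ell\text{ even}}w_\ell=2-\sqrt2,\qquad\sum_{\ell\text{ odd}}w_\ell=\sqrt2-1 .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:w}
For the set $T$ one has
\[
w_1=\frac3{\pi^2},\quad w_3=\frac7{36\pi^2},\quad w_5=\frac{1331}{3600\pi^2},\qquad w_2=\frac{15}{32},\quad w_4=\frac{45}{8192},\quad w_6=\frac{13377}{262144}.
\]
\end{lemma}

\begin{proposition}\label{prop:NT}
$N(T)<0.4726$.
\end{proposition}

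\begin{proof}
In \eqref{eq:spectral}, the factor $2/(\ell(\ell+1))$ is at most $\frac1{28}$ for $\ell\ge7$ and at most $\frac1{36}$ for $\ell\ge8$. We bound the two tails in this way and use \eqref{eq:masses}. Inserting the values of Lemma \ref{lem:w} and rounding each term upwards, we get
\begin{align*}
\sum_{\ell\text{ odd}}\frac{2w_\ell}{\ell(\ell+1)}
&\le\frac{\sqrt2-1}{28}+\Bigl(1-\frac1{28}\Bigr)w_1+\Bigl(\frac16-\frac1{28}\Bigr)w_3+\Bigl(\frac1{15}-\frac1{28}\Bigr)w_5\\
&<0.01480+0.29311+0.00258+0.00116=0.31165,\\[4pt]
\sum_{\ell\ge2\text{ even}}\frac{2w_\ell}{\ell(\ell+1)}
&\le\frac{2-\sqrt2}{36}+\Bigl(\frac13-\frac1{36}\Bigr)w_2+\Bigl(\frac1{10}-\frac1{36}\Bigr)w_4+\Bigl(\frac1{21}-\frac1{36}\Bigr)w_6\\
&<0.01628+0.14323+0.00040+0.00102=0.16093 .
\end{align*}
The two bounds add up to $0.47258$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{eq:HD}, \eqref{eq:LT} and Proposition \ref{prop:NT},
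\begin{align}
\frac{\F_\gamma(H)-\F_\gamma(T)}{2\pi}&\ge0.29998\,\gamma-0.41422>0&&\text{for }\gamma\ge1.381,\label{eq:TH}\\
\frac{\F_\gamma(D)-\F_\gamma(T)}{2\pi}&\ge0.31783-0.22326\,\gamma>0&&\text{for }0\le\gamma\le1.42.\label{eq:TD}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each admissible set $E$, the difference $\F_\gamma(E)-\F_\gamma(H)$ is an affine function of $\gamma$, and it is nonnegative at $\gamma=0$. Hence the values of $\gamma$ for which $H$ is a minimizer form a closed interval containing $0$. By \eqref{eq:TH} this interval is of the form $[0,\gamma_c]$ with $\gamma_c<1.381$. By Theorem \ref{thm:hemi} and \eqref{eq:iso}, $\gamma_c\ge1/\kappa>1$.

Let $\gamma<\gamma_c$. Then
\[
\F_\gamma=\Bigl(1-\frac\gamma{\gamma_c}\Bigr)\Per+\frac\gamma{\gamma_c}\,\F_{\gamma_c}.
\]
Hemispheres minimize both terms, and they are the only minimizers of the first one. This proves (i).

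Let $\gamma_c<\gamma\le1.42$. The set $H$ is not a minimizer by the definition of $\gamma_c$, and $D$ is not a minimizer by \eqref{eq:TD}. By Theorem \ref{thm:axi}, every admissible axisymmetric set has energy at least that of $H$ or that of $D$. So no such set is a minimizer.

Finally, the isometries preserving a measurable set form a closed subgroup of $O(3)$. If this subgroup is infinite, it has positive dimension, and so it contains all the rotations about some axis. Therefore it is finite for every minimizer, which completes the proof of (ii).
\end{proof}

For the corollary we use the Modica--Mortola theorem \cite{Mod}. Its proof is local and applies on $\Sph$, where it states the following for any sequence $\varepsilon_j\to0$. If $\F_{0,\varepsilon_j}(u_j)$ is bounded, then along a subsequence $u_j\to u_E$ in $L^2$ for some set $E$, with $\Per(E)\le\liminf_j\F_{0,\varepsilon_j}(u_j)$. Conversely, for every set $E$ of finite perimeter there are $u_j\to u_E$ in $L^2$ with $\F_{0,\varepsilon_j}(u_j)\to\Per(E)$. If $\varepsilon_j=0$ for all $j$, these statements reduce to compactness and lower semicontinuity for sets of finite perimeter.

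\begin{proof}[Proof of Corollary \ref{cor:diffuse}]
Suppose that the statement is false. Then there are $\varepsilon_j\to0$, $m_j\to0$, $\gamma_j\to\gamma\in[1.39,1.42]$, and minimizers $u_j$ of $\F_{\gamma_j,\varepsilon_j}$ with average $m_j$ which, after a rotation, depend only on $z$. We may assume that the $\varepsilon_j$ are either all positive or all zero.

Take $\tilde u_j\to u_T$ in $L^2$ with $\F_{0,\varepsilon_j}(\tilde u_j)\to\Per(T)$. To correct the average, let $\Psi_s$ be the flow of a smooth vector field with nonzero flux through $\partial T$. The continuous functions $s\mapsto\av{\tilde u_j\circ\Psi_s}$ converge pointwise to $s\mapsto\av{u_T\circ\Psi_s}$. The limit vanishes at $s=0$ and has nonzero derivative there. By the intermediate value theorem there are $s_j\to0$ with $\av{\tilde u_j\circ\Psi_{s_j}}=m_j$ for large $j$.

Composition with $\Psi_{s_j}$ changes $\F_{0,\varepsilon_j}$ by a factor $1+O(|s_j|)$, and the nonlocal term is continuous in $L^2$. By the minimality of $u_j$,
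\[
\limsup_j\F_{\gamma_j,\varepsilon_j}(u_j)\le\F_\gamma(T).
\]
Hence a subsequence of $u_j$ converges in $L^2$ to $u_E$, where $E$ is axisymmetric, $|E|=2\pi$ and $\F_\gamma(E)\le\F_\gamma(T)$. This is impossible by Theorem \ref{thm:axi}, \eqref{eq:TH} and \eqref{eq:TD}.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{lem:w}]
We treat separately the two parts in \eqref{eq:evenodd}.

\medskip\noindent\textbf{Step 1: even degrees.}
For even $\ell\ge2$,
\[
\Pi_\ell u_e=(2\ell+1)\,b_\ell\bigl(P_\ell(y)-P_\ell(x)\bigr),\qquad b_\ell=\int_\rho^1P_\ell=-\int_0^\rho P_\ell .
\]
The addition theorem gives $\av{P_\ell(x)^2}=1/(2\ell+1)$ and $\av{P_\ell(x)P_\ell(y)}=P_\ell(0)/(2\ell+1)$. Hence
\begin{equation}\label{eq:weven}
w_\ell=2(2\ell+1)\bigl(1-P_\ell(0)\bigr)b_\ell^2 .
\end{equation}
Using $\rho^2=\frac12$, we compute
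\begin{align*}
b_2&=-\tfrac12(\rho^3-\rho)=\tfrac14\rho,& P_2(0)&=-\tfrac12,\\
b_4&=-\tfrac18(7\rho^5-10\rho^3+3\rho)=\tfrac1{32}\rho,& P_4(0)&=\tfrac38,\\
b_6&=-\tfrac1{16}(33\rho^7-63\rho^5+35\rho^3-5\rho)=-\tfrac7{128}\rho,& P_6(0)&=-\tfrac5{16}.
\end{align*}
Substituting in \eqref{eq:weven} gives $w_2$, $w_4$ and $w_6$.

\medskip\noindent\textbf{Step 2: odd degrees.}
The function $u_o$ is even in $x$ and in $y$, odd in $z$, and invariant under the exchange of $x$ and $y$. Let $\varphi$ be the longitude about the $z$-axis. By these symmetries, the only standard spherical harmonics occurring in $u_o$ are those with angular factor $\cos j\varphi$, where $j$ is a multiple of $4$. In degrees $1$, $3$ and $5$ this leaves the mutually orthogonal functions
\[
P_1(z),\qquad P_3(z),\qquad P_5(z),\qquad Y=z\,(x^4-6x^2y^2+y^4).
\]

Let $f$ be a polynomial with the same symmetries as $u_o$. Parametrize the region $\{x>0,\ z>0\}$ by
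\[
(x,y,z)=(\sin t,\ \cos t\cos\psi,\ \cos t\sin\psi),\qquad0<t<\tfrac\pi2,\quad0<\psi<\pi .
\]
The area element is $\cos t\dd t\dd\psi$, and $A_x$ corresponds to $t>\pi/4$. Thus
\begin{equation}\label{eq:moment}
\pi\av{u_of}=\frac12\int_{\{z>0\}}(1-2\chi_{A_x})f=\Bigl(\int_0^{\pi/4}-\int_{\pi/4}^{\pi/2}\Bigr)\cos t\int_0^\pi f\dd\psi\dd t .
\end{equation}
Set
\[
I_r=\Bigl(\int_0^{\pi/4}-\int_{\pi/4}^{\pi/2}\Bigr)\cos^rt\dd t=\int_0^{\pi/4}(\cos^rt-\sin^rt)\dd t .
\]
The last integrand equals $\cos2t$ for $r=2,4$, and $(1-\frac14\sin^22t)\cos2t$ for $r=6$. So $I_2=I_4=\frac12$ and $I_6=\frac{11}{24}$. By \eqref{eq:moment},
\[
\pi\av{u_oz}=2I_2=1,\qquad\pi\av{u_oz^3}=\tfrac43I_4=\tfrac23,\qquad\pi\av{u_oz^5}=\tfrac{16}{15}I_6=\tfrac{22}{45}.
\]
Since $P_3=\frac12(5z^3-3z)$ and $P_5=\frac18(63z^5-70z^3+15z)$, we obtain
\[
\pi\av{u_oP_1}=1,\qquad\pi\av{u_oP_3}=\tfrac16,\qquad\pi\av{u_oP_5}=-\tfrac{13}{120}.
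\]
For the remaining harmonic,
\[
\int_0^\pi Y\dd\psi=2\sin^4t\cos t-4\sin^2t\cos^3t+\tfrac25\cos^5t=2\cos t-8\cos^3t+\tfrac{32}5\cos^5t .
\]
Therefore
\[
\pi\av{u_oY}=2I_2-8I_4+\tfrac{32}5I_6=-\tfrac1{15},\qquad\text{while}\qquad\av{Y^2}=\tfrac12\int_0^1z^2(1-z^2)^4\dd z=\tfrac{64}{3465}.
\]
Recalling that $\av{P_\ell^2}=1/(2\ell+1)$, we conclude that
\[
\pi^2w_1=3,\qquad\pi^2w_3=\frac7{36},\qquad\pi^2w_5=11\Bigl(\frac{13}{120}\Bigr)^2+\frac{3465}{64}\Bigl(\frac1{15}\Bigr)^2=\frac{1331}{3600}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} E. Acerbi, N. Fusco and M. Morini, Minimality via second variation for a nonlocal isoperimetric problem, \emph{Comm. Math. Phys.} 322 (2013), 515--557.

\bibitem{ACO} G. Alberti, R. Choksi and F. Otto, Uniform energy distribution for an isoperimetric problem with long-range interactions, \emph{J. Amer. Math. Soc.} 22 (2009), 569--605.

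\bibitem{BK} C. Blanc and M. Kleman, The confinement of smectics with a strong anchoring, \emph{Eur. Phys. J. E} 4 (2001), 241--251.

\bibitem{BDF} V. B\"ogelein, F. Duzaar and N. Fusco, A quantitative isoperimetric inequality on the sphere, \emph{Adv. Calc. Var.} 10 (2017), 223--265.

\bibitem{Chan} T. L. Chantawansri, A. W. Bosse, A. Hexemer, H. D. Ceniceros, C. J. Garc\'ia-Cervera, E. J. Kramer and G. H. Fredrickson, Self-consistent field theory simulations of block copolymer assembly on a sphere, \emph{Phys. Rev. E} 75 (2007), 031802.

\bibitem{CTT} R. Choksi, I. Topaloglu and G. Tsogtgerel, Axisymmetric critical points of a nonlocal isoperimetric problem on the two-sphere, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 247--270.

\bibitem{DR} S. Daneri and E. Runa, A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions, arXiv preprint (2024).

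\bibitem{GvdM} H. Gerlach and H. von der Mosel, On sphere-filling ropes, \emph{Amer. Math. Monthly} 118 (2011), 863--876.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mod} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MS} M. Morini and P. Sternberg, Cascade of minimizers for a nonlocal isoperimetric problem in thin domains, \emph{SIAM J. Math. Anal.} 46 (2014), 2033--2051.

\bibitem{Muller} S. M\"uller, Singular perturbations as a selection criterion for periodic minimizing sequences, \emph{Calc. Var. Partial Differential Equations} 1 (1993), 169--204.

\bibitem{OK} T. Ohta and K. Kawasaki, Equilibrium morphology of block copolymer melts, \emph{Macromolecules} 19 (1986), 2621--2632.

\bibitem{Reg} D. Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, arXiv:2610.08485 (2026).

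\bibitem{RW} X. Ren and J. Wei, On energy minimizers of the diblock copolymer problem, \emph{Interfaces Free Bound.} 5 (2003), 193--238.

\bibitem{San} L. A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\bibitem{ST} P. Sternberg and I. Topaloglu, On the global minimizers of a nonlocal isoperimetric problem in two dimensions, \emph{Interfaces Free Bound.} 13 (2011), 155--169.

\bibitem{Top} I. Topaloglu, On a nonlocal isoperimetric problem on the two-sphere, \emph{Commun. Pure Appl. Anal.} 12 (2013), 597--620.

\bibitem{Xing} X. Xing, Topology and geometry of smectic order on compact curved substrates, \emph{J. Stat. Phys.} 134 (2009), 487--536.

\end{thebibliography}

\end{document}
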